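\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\var}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\parskip=6pt
\title{\bf Extrapolation and the analytic Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Lempert's maximum principle for curvature decreasing homomorphisms from smooth hermitian metrics to nonsmooth Finsler metrics, and show that the Banach spaces that can serve as fibers are exactly those with the analytic Radon--Nikod\'ym property. In these spaces extrapolation of norms needs no assumption on the second dual, while in any space containing $c_0$ it does. We also answer the questions on duality and quotients raised in Lempert's paper on extrapolation.
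\end{abstract}

\section{Introduction}

Extrapolation, as Lempert formulated it in \cite{L2} following his work with Berndtsson \cite{BL}, rests on two theorems. According to the first, if a holomorphic homomorphism $A:E\to F$ decreases curvature, then $\log\|A\|$ is plurisubharmonic. Here $F$ can be any Banach bundle, but $E$ is a Hilbert bundle with a hermitian metric of class $C^2$. The second concerns norms $p_t$ on a Banach space $V$, and concludes that they increase with $t$. Its curvature hypothesis is not $K\ge0$, as one would expect, but $K^{**}\ge 0$, a condition on the second dual. Whether $K\ge0$ suffices was left open; see \cite[Theorems 3.1, 3.2]{L2}.

It turns out that the scope of both theorems depends on the geometry of the fiber. A complex Banach space $V$ has the analytic Radon--Nikod\'ym property (ARNP) if every bounded holomorphic map of the unit disc $\bD$ into $V$ has radial limits almost everywhere. Reflexive spaces and separable duals have it, and so do $L^1$ spaces, preduals of von Neumann algebras, and all closed subspaces of these. A complex Banach lattice has it if and only if no subspace of it is isomorphic to $c_0$. See \cite{BD,HP}.

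In our first result the metrics are Finsler metrics: they need not be smooth, nor satisfy the triangle inequality. The precise definitions are in section 2. We write $\Pi=\{s\in\bC:\re s>0\}$, and call a Finsler metric $p$ on $\Pi\times V\to\Pi$ invariant if $p_s$ depends only on $t=\re s$. For $l\in V^*$ we let $p_s^*(l)=\sup_{v\ne0}|l(v)|/p_s(v)$.

\begin{thm}\label{A}
For a complex Banach space $V$ the following are equivalent.

(a) $V$ has the ARNP.

(b) Whenever $(E,p)$, $(F,q)$ are holomorphic Banach bundles with Finsler metrics, the fibers of $E$ are isomorphic to $V$, the curvature of $p$ is locally bounded below, and a holomorphic homomorphism $A:E\to F$ decreases curvature, $\log\|A\|$ is plurisubharmonic.

(c) Whenever $p$ is an invariant Finsler metric on $\Pi\times V$ with $K\ge0$, and $l\in V^*$ is such that $p_t^*(l)$ is bounded, $p_t^*(l)$ is a decreasing function of $t$.
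\end{thm}

As in \cite{L2}, the word metric without a qualifier will mean that the fiber restrictions are norms. Let us say that $V$ \emph{admits extrapolation} if the following holds: when $p$ is an invariant metric on $\Pi\times V$ with $K\ge0$, and $\sup_t p_t^*(l)<\infty$ for a dense set of $l\in V^*$, then $p_t(v)$ increases with $t$ for every $v\in V$. Thus the question in \cite{L2} is whether all Banach spaces admit extrapolation. It is shown there that reflexive spaces do.

\begin{thm}\label{B}
(i) A space with the ARNP admits extrapolation.

(ii) A space that contains an isomorphic copy of $c_0$ does not.

In particular, a complex Banach lattice admits extrapolation if and only if it does not contain $c_0$.
\end{thm}

On $c_0$ itself the counterexample can be taken $C^\infty$ off the zero section. In view of these two theorems one would guess that one of the implications in Theorem \ref{B} can be reversed for all Banach spaces. Neither can.

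\begin{thm}\label{C}
(i) The space $L^1/H^1_0$ does not contain $c_0$, and does not admit extrapolation.

(ii) There is a Banach space without the ARNP that admits extrapolation.
\end{thm}

So the equivalence of (a) and (c) would be false if only norms were allowed in (c). Beyond lattices we have no intrinsic description of the spaces that admit extrapolation.

Three further questions are posed in \cite[section 2]{L2}: whether $K\le0$ implies $K^*\ge0$; whether $K\ge0$ and $K^*\le0$ are equivalent; and whether curvature increases under quotients when the fibers are not reflexive. The answers are negative, see Proposition \ref{Q}, although by Theorem \ref{A} $K\ge0$ does imply $K^*\le0$ if the fibers have the ARNP.

For bundles of finite rank, maximum principles like (b) go back to Rochberg and to Coifman--Semmes \cite{Ro,CS}; for more recent work on duals, quotients and tensor products of smooth Finsler metrics in finite rank see Wu \cite{W}. In infinite rank the best earlier result we know of is \cite[Theorem 2.4]{L1}, together with the remarks that end that paper. These allow certain Banach metrics on $E$, of class $C^2$ and with a uniformly controlled family of extremal sections, for example weighted $L^a$ norms, $2\le a<\infty$. We replace all such uniformity by the variational principle of Ghoussoub, Lindenstrauss and Maurey \cite{GLM,GM}. The implication (c)$\Rightarrow$(a) is in the spirit of the geometric characterizations of Radon--Nikod\'ym type properties in \cite{HM,GLM,GM}.

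\section{Background}

Our bundles will be holomorphic Banach bundles over finite dimensional complex manifolds $S$. By a Finsler metric on $E\to S$ we mean a locally uniformly continuous $p:E\to[0,\infty)$ such that $p(\lambda v)=|\lambda|p(v)$ for $\lambda\in\bC$, and each $p_s=p|E_s$ lies between two positive multiples of a norm that defines the topology of $E_s$. In a trivialization $U\times V$ homogeneity makes $p$ uniformly continuous on $P\times B$, for $P\subset U$ compact and $B\subset V$ bounded. Hence the $p_s$, $s\in P$, are uniformly comparable with the norm of $V$. It also follows that for a holomorphic homomorphism $A:(E,p)\to(F,q)$ the function
$$\|A\|(s)=\sup\{q(Av)/p(v):v\in E_s\setminus\{0\}\}$$
is continuous.

Curvature is defined as in \cite{L2}. If $u$ is a continuous real function near $0\in\bC$, put
$$\Lambda u=\limsup_{r\to0}\,r^{-2}\Big(\int_0^1u(re^{2\pi i\theta})\,d\theta-u(0)\Big).$$
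This is subadditive in $u$, equals $u_{z\bar z}(0)$ if $u$ is $C^2$, and is $\le0$ if $u$ is superharmonic. If $u\le u'$ and $u(0)=u'(0)$, then $\Lambda u\le\Lambda u'$. For nonzero $\xi\in T^{1,0}_sS$ and $v\in E_s$ the Kobayashi curvature is
\begin{equation}\label{K}
K_\xi(v)=K^p_\xi(v)=-\inf\Lambda\log p(\varphi\circ f)\in[-\infty,\infty],
\end{equation}
where $\varphi$ ranges over local holomorphic sections with $\varphi(s)=v$, and $f$ over holomorphic germs $(\bC,0)\to(S,s)$ with $f'(0)=\xi$. When $S\subset\bC$, we take $\xi=\partial/\partial s$ and omit it. One has $K\le0$ precisely when $\log p(\varphi)$ is plurisubharmonic for every local holomorphic section $\varphi$, \cite[Lemma 2.3]{L1}. The curvature of the dual metric $p^*$ is denoted $K^*$.

We say that $K$ is locally bounded below if each point of $S$ has a coordinate neighborhood over which $K_\xi(v)\ge-c|\xi|^2$, with $c$ independent of $\xi,v$. For instance, it suffices that in local trivializations the functions $s\mapsto\log p_s(v)$ be $C^2$, with uniformly bounded second derivatives. We say that $A$ decreases curvature if
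\begin{equation}\label{dec}
K^q_\xi(Av)\le K^p_\xi(v)\quad\text{and}\quad K^q_\xi(Av)<\infty,\qquad\text{whenever }Av\ne0.
\end{equation}
When $p$ is hermitian and $C^2$, the lower bound is automatic and the first inequality in (\ref{dec}) implies the second. In general neither of these two provisos can be omitted. Indeed, on the trivial line bundle over $\bC$ let $p=e^{a|\re s|}|v|$ and $q=e^{(a-1)|\re s|}|v|$. Off the imaginary axis both curvatures vanish; on it both are $-\infty$ if $a=2$, and both are $+\infty$ if $a=-1$. Yet $\log\|\mathrm{id}\|=-|\re s|$ is not subharmonic.

We will use two known facts about the ARNP. The first is from \cite{GLM,GM}, the second from \cite{E}.

\begin{thm}\label{GM}
Suppose a Banach space $X$ has the ARNP.

(i) If $Z\subset X$ is nonempty, closed and bounded, $H:Z\to\bR$ is bounded and upper semicontinuous, and $\eta>0$, then there is a continuous plurisubharmonic $\Psi:X\to\bR$ such that $|\Psi|<\eta$ on $Z$ and $H+\Psi$ attains its maximum on $Z$.

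(ii) Let $\zeta_1,\zeta_2,\dots$ be independent and uniformly distributed on the unit circle, and let $d_j$ be strongly measurable $X$ valued functions. If the sums $\sum_{j\le k}\zeta_jd_j(\zeta_1,\dots,\zeta_{j-1})$ are uniformly bounded, then they converge almost surely as $k\to\infty$.
\end{thm}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{A}, (a)$\Rightarrow$(b)]
The statement is local, so we can take $S\subset\bC^m$ open, $E=S\times V$, and $K^p_\xi\ge-c|\xi|^2$ with $c\ge0$. Suppose $w=\log\|A\|$ is not plurisubharmonic. We begin with the reduction used in \cite[Lemma 2.2]{L2}. After a translation and a unitary change of the coordinates $s=(s_1,s')$, the submean value inequality fails on a disc $\{|s_1|\le r,\ s'=0\}\subset S$. There is then a harmonic polynomial $h(s_1)$ such that $w<h$ on the boundary circle but $w(0)>h(0)$. Let
$$P=\{|s_1|\le r,\ |s'|\le r'\},\qquad u(s)=-h(s_1)+\delta|s_1|^2-M|s'|^2.$$
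Choosing $\delta,r'>0$ small and then $M$ large, we have $P\subset S$, $w+u<0$ on $\partial P$, and $w(0)+u(0)>0$.

Pick $v_0\in V\setminus\{0\}$ with $\log\big(q(A_0v_0)/p_0(v_0)\big)+u(0)>0$, and any $l\in V^*$ with $l(v_0)=1$. Let $\mu>0$ be the infimum of $p$ on $P\times\{l=1\}$, and on this set define
\begin{equation}\label{H}
H(s,v)=\log\frac{q(A_sv)}{p_s(v)}+u(s)-\var\log\frac{p_s(v)}{\mu}.
\end{equation}
We fix $\var>0$ so small that $H(0,v_0)>0$ and
\begin{equation}\label{eps}
\var(c+1+\var)<\delta.
\end{equation}
Clearly $H<0$ when $s\in\partial P$. Owing to the last term in (\ref{H}), there is an $R$ such that $H<0$ also when $\|v\|\ge R$. Put $C=\{v\in V:l(v)=1,\ \|v\|\le R\}$. The function $H^+=\max(H,0)$ is bounded and continuous on $P\times C$, and $\bC^m\oplus V$ has the ARNP. Theorem \ref{GM}(i) gives a plurisubharmonic $\Psi$, with $|\Psi|<H(0,v_0)/2$ on $P\times C$, such that $H^++\Psi$ attains its maximum at some $(s,v)\in P\times C$. Necessarily $H(s,v)>0$. Hence $s$ is interior to $P$, $\|v\|<R$, $A_sv\ne0$, and $(s,v)$ is a local maximum of $H+\Psi$ on $P\times\{l=1\}$.

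Let $\xi=\partial/\partial s_1$ and $\kappa=\max(K^q_\xi(A_sv),-c)$. By our assumptions $\kappa$ is finite and $\kappa\le K^p_\xi(v)$. So there are $\varphi,f$ as in (\ref{K}) such that $\gamma=\varphi\circ f$ satisfies
$$\Lambda\log p(\gamma)\le-\kappa+\var.$$
Dividing $\varphi$ by $l(\varphi)$ changes $\log p(\gamma)$ by a harmonic function, so we can assume $l(\gamma)\equiv1$. As $(s,v)$ is a local maximum, near $0$
$$\log q(A\gamma)\le(1+\var)\log p(\gamma)-u\circ f-\Psi\circ\gamma+\text{const},$$
with equality at $0$. Here $\Psi\circ\gamma$ is subharmonic and $(u\circ f)_{z\bar z}(0)=\delta$. Since $A\varphi,f$ compete in the definition of $K^q_\xi(A_sv)$,
$$-\kappa\le\Lambda\log q(A\gamma)\le(1+\var)(-\kappa+\var)-\delta.$$
Therefore $\delta\le\var(-\kappa+1+\var)\le\var(c+1+\var)$, which contradicts (\ref{eps}).
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c) and of Theorem \ref{B}(i)]
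View $l\ne0$ as a homomorphism from $\Pi\times V$ to the trivial line bundle with its flat metric. If $K\ge0$, this homomorphism decreases curvature, and so $\log p^*_s(l)$ is subharmonic. Thus $\log p_t^*(l)$ is convex on $(0,\infty)$, and decreases if it is bounded above. This is (c). In the situation of Theorem \ref{B}(i) we find that $p_t^*(l)$ decreases for a dense set of $l$, hence for all $l$. Since $p_t$ is now a norm, $p_t(v)=\sup_{l\ne0}|l(v)|/p_t^*(l)$, and this increases with $t$.
\end{proof}

For the remaining implication we turn a holomorphic disc without boundary values into an extremal problem whose solutions stay inside the disc.

\begin{lem}\label{disc}
If $X$ does not have the ARNP, there are a holomorphic $\Phi:\bD\to X$, a continuous $c:\bD\to\bR$, and $\delta>0$ such that $\|\Phi\|\le1/4$, $c\le1/4$, $c(0)>0$, the function $c(z)-\delta|z|^2$ is subharmonic, and the supremum
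\begin{equation}\label{psi}
\psi(x)=\sup_{z\in\bD}\big(c(z)-2\|x-\Phi(z)\|\big),\qquad x\in X,
\end{equation}
is attained whenever it is positive.
\end{lem}

\begin{proof}
Take a holomorphic $\Phi$ with $\|\Phi\|\le1/4$ whose radial limits fail to exist on a set of positive measure. Let $Y_n$ be the span of its first $n$ Taylor coefficients. The functions $d_n(z)=\dist(\Phi(z),Y_n)$ are continuous, subharmonic, and decrease to $0$ pointwise. Their least harmonic majorants $h_n\le1/4$ decrease to a harmonic $h\ge0$.

We claim $h(0)>0$. Otherwise the boundary values of $h_n$ would decrease to $0$ almost everywhere, so that for almost all $\zeta\in\partial\bD$
$$\lim_{n\to\infty}\limsup_{r\to1}\dist(\Phi(r\zeta),Y_n)=0.$$
For such $\zeta$ the set $\{\Phi(r\zeta):0\le r<1\}$ is relatively compact. Countably many linear forms separate the points of the closure of $\bigcup Y_n$, and by Fatou's theorem their compositions with $\Phi$ have radial limits almost everywhere. Hence $\Phi$ itself would have radial limits almost everywhere, contrary to its choice.

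Set $\delta=h(0)/4$. The means of $d_n-h_n\le0$ over the circles $|z|=r$ tend to $0$ as $r\to1$. Choose $r_n\to1$ so that the mean over $|z|=r_n$ exceeds $-2^{-n}\delta$, and let $g_n$ be obtained from $d_n-h_n$ by replacing it in $|z|<r_n$ by its Poisson integral. Then $g_n\le0$ is continuous and subharmonic, and $g_n(0)>-2^{-n}\delta$. By Harnack's inequality the series in
$$c(z)=h(z)+\sum_{n\ge1}g_n(z)+\delta|z|^2-2\delta$$
converges locally uniformly. We have $c\le h\le1/4$, $c(0)>\delta$, and
\begin{equation}\label{cd}
c(z)\le h(z)+d_n(z)-h_n(z)-\delta\le d_n(z)-\delta,\qquad\text{if }|z|\ge r_n.
\end{equation}
Given $x\in X$, choose $z_0$ so that $\|x-\Phi(z_0)\|\le\|x-\Phi(z)\|+\delta/2$ for all $z$, and then $n$ so that $d_n(z_0)\le\delta/2$. It follows that
$$d_n(z)\le\|\Phi(z)-\Phi(z_0)\|+\delta/2\le2\|x-\Phi(z)\|+\delta.$$
By (\ref{cd}) the expression maximized in (\ref{psi}) is $\le0$ for $|z|\ge r_n$, and the lemma follows.
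\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a)]
Suppose $V$ lacks the ARNP. Write $V=\bC\oplus X$, with the equivalent norm $\|(a,x)\|=\max(|a|,\|x\|)$. Then $X$ also lacks the ARNP. The function $\psi$ of Lemma \ref{disc} is Lipschitz, negative where $\|x\|\ge1/2$, and $0<\sup\psi\le1/4$. Therefore
$$p_s(a,x)=\|(a,x)\|\exp\big(-(\psi(x/a)-e^{-\re s})^+\big)$$
is an invariant Finsler metric; the exponent is understood to be $0$ if $a=0$.

We check that $K\ge0$ at any $(s_0,v)$, $v\ne0$. If the exponent vanishes there, then $s\mapsto p_s(v)$ has a maximum at $s_0$, and the constant section shows $K(v)\ge0$. If not, we can assume $v=(1,x)$, where $\psi(x)>e^{-\re s_0}$ and so $\|x\|<1/2$. The supremum (\ref{psi}) is attained at some $z_1$. With $L>0$ let
$$\varphi(s_0+z)=\big(1,\ x+\Phi(z_1+Lz)-\Phi(z_1)\big).$$
For small $z$
$$\log p(\varphi(s_0+z))\le e^{-\re(s_0+z)}-c(z_1+Lz)+2\|x-\Phi(z_1)\|,$$
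with equality at $z=0$. Hence $K(v)\ge\delta L^2-1/4$, and as $L$ was arbitrary, $K(v)=\infty$.

However, for $l(a,x)=a$ we have $\log p_t^*(l)=(\sup\psi-e^{-t})^+$. This is bounded, increasing and nonconstant, so (c) fails.
\end{proof}

\section{Counterexamples}

The Finsler metric just constructed is not convex on the fibers. To obtain norms we need more information about $V$.

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $e_1,e_2,\dots\in V$ be equivalent to the unit vector basis of $c_0$, with closed span $Y$. Extend the coordinate functionals to $e_n^*\in V^*$, with $\|e_n^*\|\le B$ for some $B$. Then
$$N(v)=\max\big(\sup_n|e_n^*(v)|,\ 2B\dist(v,Y)\big)$$
is an equivalent norm on $V$, and $\limsup_n|e_n^*(v)|\le B\dist(v,Y)\le N(v)/2$. So for each $v\ne0$ there is an $n$ such that
\begin{equation}\label{flat}
N(v+ae_n+be_{n+1})=N(v)\qquad\text{for all small }a,b\in\bC.
\end{equation}
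Put $l_0=\sum2^{-n}e_n^*$, $l_1=\sum3^{-n}e_n^*$, and with $M>0$ define an invariant metric
\begin{equation}\label{c0}
p_s(v)=\max\big(N(v),\ Me^{-t}|l_0(v)+tl_1(v)|\big),\qquad t=\re s.
\end{equation}
As $p_t\ge N$, each $p_t^*(l)$ is bounded. But $p_t(e_1)\to N(e_1)=1$ as $t\to\infty$, while $p_1(e_1)$ can be made as large as we please by the choice of $M$.

It remains to see that $K\ge0$. We show more: given $s_0$ and $v\ne0$, there is a local holomorphic section $\varphi$ with $\varphi(s_0)=v$ such that $p(\varphi)$ has a local maximum at $s_0$. Let $t_0=\re s_0$ and $\alpha=l_0(v)+t_0l_1(v)$. If $\alpha=0$, the constant section will do. Otherwise write $l_1(v)=2\alpha\beta$, take $L>2|\beta|^2$, and set
$$Q(z)=2\alpha(\beta-Lz),\qquad P(z)=\alpha(1-\bar\beta z)-zQ(z)/2.$$
With $n$ as in (\ref{flat}), $l_0$ and $l_1$ are independent on the span of $e_n,e_{n+1}$. Hence there are holomorphic functions $a,b$ vanishing at $0$ such that $\varphi(s_0+z)=v+a(z)e_n+b(z)e_{n+1}$ satisfies
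$$(l_0+t_0l_1)(\varphi)=e^zP(z),\qquad l_1(\varphi)=e^zQ(z).$$
For small $z$ we have $N(\varphi)=N(v)$, and with $t=t_0+\re z$
$$e^{t_0-t}|(l_0+tl_1)(\varphi)|=|P(z)+Q(z)\re z|=|\alpha|\,\big|1-L|z|^2+2i\im(\beta\bar z)\big|\le|\alpha|.$$
Thus $p(\varphi)$ has a local maximum at $s_0$.
\end{proof}

When $V=c_0$, we can take for $N$ the familiar smooth norm (see \cite{BF}) with unit ball $\{\sum\chi(|v_n|)\le1\}$, where $\chi$ is smooth, even, convex, vanishes near $0$, and $\chi(1)=1$. It still satisfies (\ref{flat}). If we also replace $\max(x,y)$ in (\ref{c0}) by $N(x,y,0,0,\dots)$, the same sections work, and the metric is $C^\infty$ off the zero section.

\begin{prop}\label{Q}
(i) There is a metric on $\Pi\times c_0$ with $K\ge0$, for which $K^*\le0$ fails, and which induces on a quotient line bundle a metric whose curvature is not semipositive.

(ii) There is a continuous hermitian metric on $\bD\times\bC^2$ with $K^*\le0$, whose curvature takes the value $-\infty$. Its dual shows that $K\le0$ does not imply $K^*\ge0$.
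\end{prop}

In particular, the usual duality for hermitian metrics depends on their smoothness.

\begin{proof}
(i) In (\ref{c0}), with $M$ large, $p_t$ does not increase, so for some $l\ne0$ the bounded function $\log p_t^*(l)$ does not decrease. Then $\log p_s^*(l)$ is not subharmonic, and $K^*\le0$ fails. The epimorphism $l:\Pi\times c_0\to\Pi\times\bC$ induces the metric $|\cdot|/p_s^*(l)$. Were this semipositively curved, Theorem \ref{A}(b) with $V=\bC$ would make $\log p_s^*(l)$ subharmonic.

(ii) Let $\rho_k=2^{-8^k}$ and
$$u(s)=\sum_{k\ge1}\rho_k\max\big(\log|1+s/\rho_k|,-1\big),\qquad p_s(v)^2=e^{-2u(s)}|v_1|^2+|v_2|^2.$$
The $k$'th term is $O(\rho_k^{3/4})$ on $\bD$, so $u$ is continuous and subharmonic. Since $p_s^*(l)^2=e^{2u(s)}|l_1|^2+|l_2|^2$, we have $K^*\le0$. Now take $\varphi,f$ as in (\ref{K}) with $s=0$, $v=(1,1)$, and put
$$x=\log|\varphi_1\circ f|-u\circ f,\qquad y=\log|\varphi_2\circ f|.$$
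Both vanish at $0$, and
$$2\log p(\varphi\circ f)=\log2+x+y+\log\cosh(x-y).$$
Let $r=\rho_n^2$, $n\to\infty$. On $|z|\le r$ the first $n$ terms of $u\circ f$ are harmonic, with sum $n\re z+O(r)$, and the remaining terms add up to $O(\rho_{n+1}^{3/4})=O(r^3)$. Hence on $|z|=r$ the mean of $x+y$ is $O(r^3)$, while $x-y=-n\re z+O(r)$, so that the mean of $\log\cosh(x-y)$ is asymptotic to $n^2r^2/4$. Thus $\Lambda\log p(\varphi\circ f)=\infty$ for all $\varphi,f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Function spaces and integrals will refer to normalized arc length on the unit circle, and $H^1_0$, $H^2_0$ consist of the Hardy class functions vanishing at $0$. Write $[f]$ for the class of $f$ in $V=L^1/H_0^1$. By the theorem of Mooney and Havin $V$ is weakly sequentially complete, so it does not contain $c_0$. Also, each class contains a function of least $L^1$ norm. For these facts see \cite[Chapters IV, V]{G}.

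Let $a(e^{2\pi i\theta})=\sum_{k\ge1}\theta_k\exp(-4^k)$, where $\theta_k$ are the binary digits of $\theta\in[0,1)$. This function is injective, $0\le a\le1$, and we first show the following instance of a classical uniqueness theorem of Nevanlinna and Frostman:
\begin{equation}\label{NF}
\text{if $l,m\in H^2$ and $l\not\equiv0$, then $al\ne m$ almost everywhere.}
\end{equation}
Given $\zeta$, we have $|a(\zeta)-a(\zeta')|\le\exp(-4^k)$ for $\zeta'$ in a set of measure $2^{-k}$, whence $\int\log|a(\zeta)-a(\zeta')|\,|d\zeta'|=-\infty$. Suppose $al=m$ on a set of positive measure. Then $m/l$ is not constant, so at some $z_0\in\bD$ we have $l(z_0)\ne0$ and $m(z_0)/l(z_0)\notin\bR$. If $\omega$ is harmonic measure at $z_0$,
$$\int\log|m-xl|\,d\omega\ge\log|m(z_0)-xl(z_0)|\ge\text{const},\qquad 0\le x\le1.$$
Substitute $x=a(\zeta')$ and integrate in $\zeta'$. By Fubini's theorem the left hand side gives $-\infty$, and this contradiction proves (\ref{NF}).

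Let $\|f\|_{1,t}=\int|f|e^{ta}$ and define equivalent norms on $V$ by
$$p_t(v)^2=\inf\big\{\|f\|_{1,t}^2+\|g\|_2^2:\ f\in L^1,\ g\in L^2,\ [f+g]=v\big\}.$$
For $t\le t'$ we have $p_t\le p_{t'}\le e^{t'-t}p_t$, so these norms form an invariant metric. We will prove that its curvature is identically $+\infty$. The same is then true of the metric $\exp(3e^{-t})p_t$, which is $\ge p_0$ and strictly decreases for $0<t<1$. This will show that $V$ does not admit extrapolation.

Fix $s_0$, $t_0=\re s_0$, and $v\ne0$. The infimum defining $p_{t_0}(v)$ is attained. Indeed, for fixed $g$ there is a best $f$, because multiplication by the outer function of modulus $e^{t_0a}$ maps $H_0^1$ onto itself and turns $\|\ \|_{1,t_0}$ into the $L^1$ norm; and what remains to be minimized is a convex, continuous and coercive function of $g\in L^2$. Let $(f,g)$ be a minimizer. Then $f\ne0$, or else $(\tau g,(1-\tau)g)$ would do better for small $\tau>0$. As $f$ is minimal in its class, the Hahn--Banach theorem gives an $l\in H^\infty$ with $|l|\le e^{t_0a}$ and $\int lf=\|f\|_{1,t_0}$. Thus $lf=|f|e^{t_0a}$.

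Choose a set $I$ of positive measure on which $f$ is bounded and nowhere zero. Let $Z$ be the space of those $h\in L^\infty$ that vanish off $I$ and satisfy $\int hlf=0$, and let $Q$ be the orthogonal projection in $L^2$ with kernel $H_0^2$. There can be no estimate
$$\Big|\int ahlf\Big|\le\text{const}\,\|Q(hf)\|_2,\qquad h\in Z.$$
For otherwise there would be an $m\in H^2$ with $\int ahlf=\int hfm$ for $h\in Z$, and then $al=m+cl$ on $I$ with some $c\in\bC$, contrary to (\ref{NF}). Hence for any $M>0$ we can find $h\in Z$ such that
$$\|Q(hf)\|_2\le1,\qquad\int ahlf=-M.$$

Put $f_z=(1+\bar zh+z\bar h)f$ and $g_z=g-\bar zQ(hf)$. The terms with $\bar z$ cancel in $V$, and
$$\varphi(s_0+z)=[f_z+g_z]=v+z[\bar hf]$$
is holomorphic. For small $z$ and $t=t_0+\re z$,
$$\|f_z\|_{1,t}=\int(1+2\re\bar zh)e^{a\re z}\,lf=\int e^{a\re z}\,lf-2M(\re z)^2+O(|z|^3).$$
The smooth function $\frac12\log(\|f_z\|_{1,t}^2+\|g_z\|_2^2)$ dominates $\log p(\varphi)$ and agrees with it at $z=0$. Computing its Laplacian there we obtain
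$$K(v)\ge M\|f\|_{1,t_0}/p_{t_0}(v)^2-\text{const},$$
the constant independent of $M$. So $K(v)=\infty$.
\end{proof}

\section{Extrapolation without the ARNP}

Here we prove Theorem \ref{C}(ii). The space is built on a tree, in the tradition of James \cite{J}, and its norm is a sum of auxiliary norms, an idea we take from \cite{DFJP}.

Let $T$ be the set of finite sequences $\alpha=(\alpha_1,\dots,\alpha_k)$, of length $|\alpha|=k\ge0$, in which $\alpha_j$ is a $2^j$'th root of unity. Write $\alpha|j$ for the initial segment of length $j$, and $T_\alpha$ for the set of sequences in $T$ that begin with $\alpha$, including $\alpha$. Denoting by $e_\alpha$ the unit vectors of $c_0(T)$, let
$$w_\alpha=\sum_{j=1}^{|\alpha|}\alpha_j\,e_{\alpha|(j-1)}.$$
Call linear forms $f_1,\dots,f_m$ on $c_0(T)$ \emph{disjoint} if their norms are $\le2$ and for each $\alpha$ at most one $f_j(w_\alpha)$ is nonzero. Define
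$$\|v\|_n=\sup\Big\{2^{-n}\sum_{j=1}^{2^n}|f_j(v)|:\ f_1,\dots,f_{2^n}\text{ disjoint}\Big\},\qquad\|v\|=\sum_{n\ge0}\|v\|_n.$$
Splitting a disjoint family in halves shows $2\|v\|_\infty=\|v\|_0\ge\|v\|_1\ge\dots$. It follows that $V=\{v\in c_0(T):\|v\|<\infty\}$ is a Banach space, that forms of norm $\le2$ on $c_0(T)$ have norm $\le1$ on $V$, and that
\begin{equation}\label{count}
\|v\|\ge(n+1)c,\qquad\text{if $|f_j(v)|\ge c$ for $2^n$ disjoint forms $f_j$.}
\end{equation}
Further, $\|w_\alpha\|_n\le2^{1-n}$, so $\|w_\alpha\|\le4$ and $2\le\|e_\alpha\|=\|w_{(\alpha,1)}-w_\alpha\|\le8$.

The space $V$ does not have the ARNP. Indeed, with $\zeta_j$ as in Theorem \ref{GM}(ii), let $\alpha_j$ be the $2^j$'th root of unity nearest to $\zeta_j$. The sums $\sum_{j\le k}\zeta_je_{(\alpha_1,\dots,\alpha_{j-1})}$ are within $8\pi$ of $w_{(\alpha_1,\dots,\alpha_k)}$, hence uniformly bounded, but they never converge. Nevertheless, in the presence of convexity the variational principle survives in $V$.

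\begin{lem}\label{vp}
Let $P$ be a compact metric space and $C\subset V$ closed, bounded and convex, both nonempty. Suppose $H:P\times C\to\bR$ is bounded and uniformly continuous, and each $H(s,\cdot)$ has convex superlevel sets. Then there are continuous plurisubharmonic $\Psi:V\to\bR$, arbitrarily small on $C$, such that $H(s,v)+\Psi(v)$ attains its maximum.
\end{lem}

\begin{proof}
Let $\|v\|\le R$ on $C$, $R>0$. Denote by $\mathcal P$ the cone of finite sums $\sum|f_jg_j|$, $f_j,g_j\in V^*$; these functions are plurisubharmonic. For $\Psi\in\mathcal P$ and $\eta>0$ we call the nonempty set
$$N(\Psi,\eta)=\{v\in C:\ H(s,v)+\Psi(v)>\sup(H+\Psi)-\eta\ \text{ for some }s\in P\}$$
a cap. To \emph{refine} it will mean to pass to a cap $N(\Psi',\eta')$ contained in it, where $\Psi'-\Psi\in\mathcal P$ is smaller on the unit ball than any bound prescribed in advance. We call $v_i$ a maximizing sequence (for $\Psi$) if $v_i\in N(\Psi,\eta_i)$ with $\eta_i\to0$. Two observations will be needed.

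(1) \emph{Any maximizing sequence has a subsequence $v_i$ such that arbitrary points $v_i'$ on the segments $[v_i,v_{i+1}]$ also form a maximizing sequence.} It suffices to arrange that the corresponding $s_i\in P$ converge, as do the values at $v_i$ of the finitely many forms in $\Psi$. Then $\Psi(v_i')$ and $\Psi(v_i)$ have the same limit, and
$$H(s_i,v_i')\ge\min\big(H(s_i,v_i),H(s_i,v_{i+1})\big)=\min\big(H(s_i,v_i),H(s_{i+1},v_{i+1})\big)+o(1).$$

(2) \emph{Suppose $v_i$ is maximizing, $f_i,g_i\in V^*$ have norm $\le1$, and $\Theta_i=|f_ig_i|$ satisfies $\liminf\Theta_i(v_i)>c\ge0$. Then $N(\Psi,\eta)$ can be refined so that, for some $i$, $\Theta_i>c$ on the new cap.} Indeed, choose $b>0$ with $\liminf\Theta_i(v_i)>c+2b$, any positive $\lambda<\eta/R^2$, and then $i$ such that $v_i\in N(\Psi,\lambda b)$ and $\Theta_i(v_i)>c+2b$. If $v\in N(\Psi+\lambda\Theta_i,\lambda b)$, comparison with $v_i$ shows that for some $s$
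$$H(s,v)+\Psi(v)+\lambda\Theta_i(v)>\sup(H+\Psi)+\lambda c.$$
This implies both $\Theta_i(v)>c$ and $v\in N(\Psi,\eta)$.

\emph{Step 1. Given $\delta>0$, any cap can be refined so that, for some $k$, $\sum_{n>k}\|v\|_n\le2\delta$ on it.} Let $\rho=\lim_{\eta\to0}\sup_{N(\Psi,\eta)}\|v\|$. Decreasing $\eta$ we have $\|v\|\le\rho+\delta$ on the cap, and we are done if $\rho\le\delta$. If not, take a maximizing sequence with $\|v_i\|\to\rho$. By the Hahn--Banach theorem there are $k_i$ and linear forms $f_i$ such that $|f_i|\le\sum_{n\le k_i}\|\ \|_n$ and $|f_i(v_i)|\to\rho$. By (2), with $g_i=f_i$, we can refine so that $|f_i|>\rho-\delta$ on the cap for some $i$. Then $k=k_i$ will do.

\emph{Step 2. Given $\delta>0$, any cap can be refined so that, for some $L$, its elements satisfy $|v(\alpha)|\le\delta$ whenever $|\alpha|>L$.} Put $c=\delta^2/(50R)$. We will refine repeatedly, and maintain a finite list, initially empty, of pairs $(f,U)$ with the following properties. The sets $U\subset T$ are pairwise disjoint, each of the form $T_\alpha$ or $T_\alpha\setminus T_{\alpha'}$; the form $f$ has norm $\le2$ on $c_0(T)$, and $f(w_\alpha)=0$ for $\alpha\notin U$; and $|f|\ge c$ on the current cap. By (\ref{count}) the length of such a list is bounded in terms of $c$ and $R$. So it suffices to show that if decreasing $\eta$ does not achieve our goal, then after a refinement the list can be lengthened.

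In this case there are a maximizing sequence $v_i$ and $\beta_i\in T$ such that $|\beta_i|\to\infty$ and $|v_i(\beta_i)|>\delta$. Fix a length so large that for every $\beta$ of this length, $T_\beta$ is either contained in or disjoint from each listed $U$. Passing to a subsequence, all $\beta_i$ lie in one such $T_\beta$. By Ramsey's theorem we can also assume that the $\beta_i$ are either pairwise incomparable, or are all initial segments of one infinite sequence $b$. In the first case let $f_i(v)=v(\beta_i)$ and $U_i=T_{\beta_i}$. In the second, with $k=|\beta_i|$, choose $m>k$ so that $|v_i(b|m)|<\delta/2$, and let
$$f_i(v)=\bar b_{k+1}\,v(b|k)-\bar b_{m+1}\,v(b|m),\qquad U_i=T_{b|k}\setminus T_{b|(m+1)}.$$
In both cases $U_i\subset T_\beta$, $f_i(w_\alpha)=0$ for $\alpha\notin U_i$, and $|f_i(v_i)|>\delta/2$. Along a further subsequence the $U_i$ are pairwise disjoint and the conclusion of (1) holds.

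An affine function that has modulus $\le\delta/7$ on half of a segment has modulus $\le3\delta/7<\delta/2$ on all of it. Hence each of the conditions $|f_i|\le\delta/7$, $|f_{i+1}|\le\delta/7$ defines a subinterval, possibly empty, of less than half the length of $[v_i,v_{i+1}]$. So we can pick $v_i'\in[v_i,v_{i+1}]$ with $|f_i(v_i')f_{i+1}(v_i')|>\delta^2/49$. By (1) and (2) we can refine so that $|f_if_{i+1}|>\delta^2/50$ on the cap, for some $i$. Then both $|f_i|$ and $|f_{i+1}|$ are $\ge c$ there. We add $(f_i,U_i)$ and $(f_{i+1},U_{i+1})$ to the list, and delete the old pair whose set contains $T_\beta$, if there is one. The list has become longer, and Step 2 is complete.

Now apply Step 1, and then Step 2 with $\delta/(k+1)$ in place of $\delta$. Only finitely many $\alpha$ have length $\le L$, so the resulting cap is a finite union of sets of diameter $\le2\delta/(k+1)$ in $c_0(T)$. In $V$ these sets have diameter $\le8\delta$. Iterating, we obtain caps $N(\Psi_j,\eta_j)$, each a finite union of sets of diameter $\le1/j$. We can keep the increments $\Psi_{j+1}-\Psi_j\ge0$ so small that $\Psi=\lim\Psi_j$ exists uniformly on bounded sets, is as small on $C$ as required, and $\Psi-\Psi_j\le\eta_j/2$ on $C$. Then $\Psi$ is continuous and plurisubharmonic. If $H(s_i,v_i)+\Psi(v_i)$ tends to $\sup(H+\Psi)$, then for each $j$ the $v_i$ eventually lie in $N(\Psi_j,\eta_j)$. So $(s_i,v_i)$ has a convergent subsequence, and at its limit the maximum is attained.
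\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $p$ be an invariant metric on $\Pi\times V$ with $K\ge0$, and $l\in V^*\setminus\{0\}$. We repeat the proof of (a)$\Rightarrow$(b) for the homomorphism $A=l$ into the flat line bundle, scaling $v_0$ so that $l(v_0)=1$ and using this same $l$ to define $C$. Then (\ref{H}) becomes
$$H(s,v)=u(s)-(1+\var)\log p_s(v)+\text{const}.$$
Since the $p_s$ are norms, $H^+$ satisfies the hypotheses of Lemma \ref{vp}. This lemma can therefore replace Theorem \ref{GM}(i), the only place where the ARNP was used, and we conclude that $\log p_s^*(l)$ is subharmonic. As in the proof of Theorem \ref{B}(i), it follows that $V$ admits extrapolation.
\end{proof}

\end{document}
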